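\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[lmargin=3.2cm,rmargin=3.2cm,tmargin=3.5cm,bmargin=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\ZZ{{\bf Z}}
\newcommand\EE{\mathcal E}
\newcommand\FF{\mathcal F}
\newcommand\Cc{\mathcal C}
\newcommand\HHH{\mathbb H}
\newcommand\Mb{\overline{M}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\reg}{reg}

\title[Multigraded regularity and Betti numbers]{Multigraded regularity and Betti numbers without spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

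\begin{abstract}
In this article we give an elementary proof of the theorem of Botbol and Chardin that bounds the degrees of the syzygies of a multigraded module by its Castelnuovo-Mumford regularity with respect to an ideal $B$. The base ring, the grading group and the module are arbitrary.

The theorem consists of a general estimate and a sharper one, valid under a condition on $B$. Each is obtained from a short induction in which the module, taken modulo its $B$-torsion, is replaced by the cokernel of an explicit injective map. No double complex, spectral sequence or resolution of the module is used.
\end{abstract}

\maketitle

\noindent{\footnotesize Math.\ Sub.\ Class.: 13D45, 13D02, 13D07.}

\section{Introduction.}

Over a standard graded polynomial ring, the vanishing of local cohomology in high degrees bounds the degrees of the syzygies of a module. This fact goes back to Mumford \cite{Mum} and underlies most uses of Castelnuovo-Mumford regularity.

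For finer gradings, regularity becomes a region in the grading group, as in the work of Hoffman and Wang \cite{HW} and of Maclagan and Smith \cite{MS}. Botbol and Chardin \cite{BC} attach such a region $\reg_B(M)\subseteq G$ to any graded module $M$ over $R=S[X_1,\ldots,X_n]$. Here $S$ is any commutative ring, the degrees $\gamma_i$ of the variables lie in an abelian group $G$, and $B\subseteq (X_1,\ldots,X_n)$ is a finitely generated graded ideal.

Their main theorem says that this region still controls the syzygies. Write $\Supp$ for the set of degrees in which a module is not zero, $\EE_j$ for the set of degrees of products of $j$ distinct variables, and $\complement$ for the complement in $G$. They prove \cite[3.7, 3.8, 4.7, 4.9]{BC}\footnote{Statement numbers in \cite{BC}, and our comments on them, refer to the arXiv version.} that
\begin{align}
\Supp\tor^R_j(M,S)&\subseteq \bigcup_{k\geq 0}\bigl(\Supp H^k_B(M)+\EE_{j+k}\bigr),\label{eqA}\\
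\Supp\tor^R_j(M,S)&\subseteq \EE_{j+1}+\complement\reg_B(M)\qquad (j\neq n),\label{eqB}
\end{align}
and, when $B$ is contained in the radical of the ideal generated by $\ann_R(M)$ and the forms of degree $\gamma_i$, that
\begin{equation}\label{eqC}
\Supp\tor^R_j(M,S)\subseteq \gamma_i+\EE_j+\complement\reg_B(M).
\end{equation}

In \cite{BC}, the first two inclusions come from comparing the two spectral sequences of a \v Cech--Koszul double complex, and the third from two further spectral sequences. The same double complex is used by Chardin, Jouanolou and Rahimi for the standard grading \cite[2.4]{CJR}, and by Chardin and Holanda for the standard multigrading \cite[3.9]{CH}. We know of no earlier proof in the above generality that avoids it. In the classical setting one can do without it, as Bruns, Conca and Varbaro do in \cite[1.1, 1.2]{BCV}. Their argument is for finitely generated modules over a Noetherian standard $\ZZ$-graded ring. It passes to a local base with infinite residue field and then runs along a minimal free resolution.

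\medskip

In this article we derive the three inclusions from two exact sequences. With $\Mb:=M/H^0_B(M)$ and $B=(b_1,\ldots,b_s)$, they are
\[
0\to \Mb\to \bigoplus_i M_{b_i}\to N\to 0
\qquad\text{and}\qquad
0\to \Mb[t](-\gamma)\xrightarrow{\ \xi\ }\Mb[t]\to N\to 0,
\]
where $\xi$ is a polynomial in a new variable $t$ whose coefficients are forms of degree $\gamma$. The middle term of the first sequence has neither Koszul homology nor local cohomology. Both are therefore shifted by one step on passing to $N$, and \eqref{eqA} and \eqref{eqB} follow. The second sequence reduces by one the number of forms of degree $\gamma$ that are needed, and \eqref{eqC} follows.

Both devices have ancestors. The first is dimension shifting, which is usually carried out with injective modules (see \cite{BS}). Over a non-Noetherian ring these may have higher \v Cech cohomology, and we use a sum of localizations instead. The second is Mumford's induction on hyperplane sections \cite[Lecture 14]{Mum}. We borrow the polynomial $\xi$ from \cite[2.2]{CJR}, where it serves to show that weakly regular modules are regular. What we add is the observation that these two steps suffice for the whole theorem. The second one also reaches a case of \eqref{eqC} that is stated in \cite{BC} but is not covered by the argument given there (Example \ref{exWeights}).

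\medskip

Section 2 collects the few properties of the \v Cech and Koszul complexes that we need. The two inductions are Theorems \ref{thmKoszul} and \ref{thmOneDegree} in Section 3. That section ends with a short proof of the result on general complexes \cite[3.4]{BC}, which gives the converse estimates and which the rest of the article does not use. In Section 4 we deduce the theorem of Botbol and Chardin, stated as Theorem \ref{thmMain}.

\section{Local Cohomology and Koszul homology}

In this section and the next, $G$ is an abelian group, $R$ is any commutative $G$-graded ring, and $B$ is generated by homogeneous elements $b_1,\ldots,b_s$. Modules are graded, with no finiteness condition, and maps have degree $0$. We set
\[
\Supp M:=\{\eta\in G\ \vert\ M_\eta\neq 0\}\qquad\text{and}\qquad M(-\gamma)_\eta:=M_{\eta-\gamma}.
\]
Thus $\Supp M(-\gamma)=\Supp M+\gamma$, and $\Supp M\subseteq\Supp M'\cup\Supp M''$ whenever $M'\to M\to M''$ is exact. Subsets of $G$ are added elementwise.

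As in \cite{BC}, $H^k_B(M)$ is the $k$-th cohomology module of the \v Cech complex
\[
0\to M\to\bigoplus_i M_{b_i}\to\bigoplus_{i<l}M_{b_ib_l}\to\cdots\to M_{b_1\cdots b_s}\to 0.
\]
Let $f=(f_1,\ldots,f_r)$ be homogeneous elements, generating an ideal $I$. We write $\HHH_j(f;M)$ for Koszul homology, and put
\[
\EE^f_j:=\{\deg f_{i_1}+\cdots+\deg f_{i_j}\ \vert\ i_1<\cdots<i_j\},
\]
so that $\EE_0^f=\{0\}$ and $\EE^f_j=\emptyset$ for $j>r$. The $j$-th term of the Koszul complex of $M$ has support $\Supp M+\EE^f_j$. Recall that $I+\ann_R(M)$ annihilates $\HHH_j(f;M)$ \cite[\S1.6]{BH}.

Both complexes are exact functors of $M$ and commute with direct sums and localization. In particular, a short exact sequence gives a long exact sequence for each theory.

Set $\Mb:=M/H^0_B(M)$. The \v Cech complex of $H^0_B(M)$ is reduced to its first term, hence
\begin{equation}\label{eqBar}
H^0_B(\Mb)=0\qquad\text{and}\qquad H^k_B(\Mb)\simeq H^k_B(M)\quad\text{for }k>0.
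\end{equation}
The exact sequence $\HHH_j(f;H^0_B(M))\to\HHH_j(f;M)\to\HHH_j(f;\Mb)$ gives
\begin{equation}\label{eqStep}
\Supp\HHH_j(f;M)\subseteq\bigl(\Supp H^0_B(M)+\EE^f_j\bigr)\cup\Supp\HHH_j(f;\Mb).
\end{equation}
Finally, for every $i$,
\begin{equation}\label{eqLoc}
H^k_B(M_{b_i})=0\quad\text{for all }k.
\end{equation}
Indeed, up to a shift, a \v Cech complex is the cone of the map from the \v Cech complex on the generators other than $b_i$ to its localization at $b_i$. For the module $M_{b_i}$ this map is an isomorphism.

The sharper estimate will also use McCoy's lemma \cite{McC} for modules. We include the usual proof.

\begin{lem}\label{lemMcCoy}
Let $g_1,\ldots,g_m\in R$, and let $Q$ be an $R$-module in which no nonzero element is annihilated by all the $g_i$. Then $\xi:=g_1+g_2t+\cdots+g_mt^{m-1}$ is a nonzerodivisor on $Q[t]$.
\end{lem}

\begin{proof}
Otherwise, choose $u\neq 0$ of least degree in $t$ with $\xi u=0$. Let $i$ be the largest index with $g_iu\neq0$. Then $(g_1+\cdots+g_it^{i-1})u=0$, so $g_i$ annihilates the leading coefficient of $u$. Hence $g_iu$ is nonzero, annihilated by $\xi$, and of smaller degree than $u$, a contradiction.
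\end{proof}

\section{Local Cohomology and degrees of syzygies}

\subsection{From Local Cohomology to Koszul homology}

We begin with \cite[Theorem 3.7]{BC}, which is stated there for a polynomial ring.

\begin{thm}\label{thmKoszul}
Assume $B\subseteq\sqrt{I+\ann_R(M)}$. For every $j\geq0$,
\[
\Supp\HHH_j(f;M)\subseteq\bigcup_{k\geq0}\bigl(\Supp H^k_B(M)+\EE^f_{j+k}\bigr).
\]
\end{thm}

\begin{proof}
We use descending induction on $j$, for all $M$ at once. For $j>r$ the left side is empty.

By definition, $H^0_B(M)$ is the kernel of $M\to L:=\bigoplus_iM_{b_i}$. Let $N$ be the cokernel, so that
\[
0\to\Mb\to L\to N\to 0
\]
is exact. The module $N$ satisfies the hypothesis, because $\ann_R(M)$ annihilates it.

The module $L$ has no local cohomology, by \eqref{eqLoc}. It has no Koszul homology either, since $\HHH_p(f;M_{b_i})=\HHH_p(f;M)_{b_i}$ and a power of $b_i$ annihilates $\HHH_p(f;M)$. The two long exact sequences and \eqref{eqBar} therefore give
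\[
\HHH_j(f;\Mb)\simeq\HHH_{j+1}(f;N)\qquad\text{and}\qquad H^k_B(N)\simeq H^{k+1}_B(M)\quad(k\geq0).
\]
By the induction hypothesis for $N$,
\[
\Supp\HHH_j(f;\Mb)\subseteq\bigcup_{k\geq0}\bigl(\Supp H^{k+1}_B(M)+\EE^f_{j+1+k}\bigr),
\]
and we conclude by \eqref{eqStep}.
\end{proof}

\subsection{The case of forms of a single degree}

Fix $\gamma\in G$ and set
\[
A_\gamma(M):=\bigcup_{k\geq0}\bigl(\Supp H^k_B(M)+k\gamma\bigr).
\]
In the next result, the $g_i$ need not be among the $f_i$.

\begin{thm}\label{thmOneDegree}
Let $g_1,\ldots,g_m\in I$ be homogeneous of degree $\gamma$, and assume that $B\subseteq\sqrt{(g_1,\ldots,g_m)+\ann_R(M)}$. For every $j\geq0$,
\[
\Supp\HHH_j(f;M)\subseteq A_\gamma(M)+\EE^f_j.
\]
\end{thm}

\begin{proof}
We use induction on $m$, for all rings and modules at once. By \eqref{eqStep} it suffices to bound $\Supp\HHH_j(f;\Mb)$. If $m=0$, then $\Mb=0$.

Let $m>0$. We pass to the ring $R[t]$ with $\deg t=0$, keeping the same $b_i$ and $f_i$, and set $P:=\Mb[t]$. As a graded $R$-module, $P$ is a direct sum of copies of $\Mb$. Its local cohomology and Koszul homology thus have the same supports as those of $\Mb$.

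An element of $\Mb$ annihilated by all the $g_i$ is annihilated by a power of each $b_l$, so it is zero by \eqref{eqBar}. By Lemma \ref{lemMcCoy}, the element $\xi:=g_1+g_2t+\cdots+g_mt^{m-1}$ gives an exact sequence
\[
0\to P(-\gamma)\xrightarrow{\ \xi\ }P\to N\to0 .
\]
Since $\xi\in IR[t]$, it induces zero on Koszul homology, so $\HHH_j(f;P)$ embeds in $\HHH_j(f;N)$. The exact sequences
\[
H^k_B(P)\to H^k_B(N)\to H^{k+1}_B(P)(-\gamma)
\]
and \eqref{eqBar} show that $A_\gamma(N)\subseteq A_\gamma(P)\subseteq A_\gamma(M)$.

Now $N$ is annihilated by $\ann_R(M)$ and by $\xi$. Hence $(g_2,\ldots,g_m)+\ann_{R[t]}(N)$ contains $g_1$ and $\ann_R(M)$, and its radical contains $B$. The induction hypothesis applies to $N$, and
\[
\Supp\HHH_j(f;\Mb)\subseteq\Supp\HHH_j(f;N)\subseteq A_\gamma(N)+\EE^f_j\subseteq A_\gamma(M)+\EE^f_j.\qedhere
\]
\end{proof}

\subsection{From complexes to Local Cohomology}

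Botbol and Chardin obtain Theorem \ref{thmKoszul} from a statement on arbitrary complexes, which also yields their estimates in the opposite direction. We did not need it above, but it too follows from long exact sequences alone. The method is the classical one of cutting a complex into short exact sequences, as in the acyclicity lemma of Peskine and Szpiro \cite{PS}; see also \cite{GLP} and \cite[\S7]{MS}. We abbreviate $\Supp H^p_B(N)$ to $\sigma^p(N)$.

\begin{prop}\label{propComplex}
Let $C_\bullet$ be a complex of graded $R$-modules, possibly unbounded, with homology modules $H_q$. For all $i,j\in\ZZ$,
\[
\sigma^i(H_j)\subseteq\bigcup_{k\in\ZZ}\sigma^{i+k}(C_{j+k})\ \cup\ \bigcup_{\ell\geq1}\bigl(\sigma^{i+\ell+1}(H_{j+\ell})\cup\sigma^{i-\ell-1}(H_{j-\ell})\bigr).
\]
\end{prop}

\begin{proof}
Let $Z_q$ and $D_q$ be the cycles and the boundaries in $C_q$. The exact sequences $0\to D_q\to Z_q\to H_q\to0$ and $0\to Z_q\to C_q\to D_{q-1}\to0$ give $\sigma^i(H_j)\subseteq\sigma^i(Z_j)\cup\sigma^{i+1}(D_j)$, as well as
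\begin{align*}
\sigma^p(Z_q)&\subseteq\sigma^p(C_q)\cup\sigma^{p-1}(D_{q-1})\subseteq\sigma^p(C_q)\cup\sigma^{p-2}(H_{q-1})\cup\sigma^{p-1}(Z_{q-1}),\\
\sigma^p(D_{q-1})&\subseteq\sigma^p(C_q)\cup\sigma^{p+1}(Z_q)\subseteq\sigma^p(C_q)\cup\sigma^{p+1}(H_q)\cup\sigma^{p+1}(D_q).
\end{align*}
Take $(p,q)=(i+k,j+k)$. Apply the first line for $k=0,-1,-2,\ldots$ and the second for $k=1,2,\ldots$. Both iterations stop, as $\sigma^p$ is empty for $p<0$ and for $p>s$.
\end{proof}

Condition (D$_{ij}$) of \cite{BC} says that either the left side or the union over $\ell$ is empty. Under this condition we get $\sigma^i(H_j)\subseteq\bigcup_k\sigma^{i+k}(C_{j+k})$, which is \cite[Theorem 3.4]{BC}. For instance, if $M$ has a free resolution whose $k$-th term has a basis with degrees in $T_k$, then $\sigma^i(M)\subseteq\bigcup_{k\geq0}(\sigma^{i+k}(R)+T_k)$.

\section{Castelnuovo-Mumford regularity}

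\subsection{The regularity region}

From now on $R=S[X_1,\ldots,X_n]$, where $S$ is a commutative ring placed in degree $0$ and $\deg X_i=\gamma_i\in G$. We assume $B\subseteq R_+:=(X_1,\ldots,X_n)$. The Koszul complex on $X=(X_1,\ldots,X_n)$ resolves $S$, hence $\tor^R_j(M,S)\simeq\HHH_j(X;M)$.

Write $\EE_j:=\EE^X_j$. For $k\geq0$, let $\FF_k\supseteq\EE_k$ be the set of degrees of products of $k$ variables, repetitions allowed. Set $\FF_{-1}:=-\FF_1$ and $\Cc:=\bigcup_{k\geq0}\FF_k$.

\begin{defn}[{\cite[4.2]{BC}}]
For a graded $R$-module $M$, let
\[
W(M):=\bigcup_{k\geq0}\bigl(\Supp H^k_B(M)+\FF_{k-1}\bigr).
\]
The \textsl{regularity} of $M$ with respect to $B$ is
\[
\reg_B(M):=\{\eta\in G\ \vert\ (\eta+\Cc)\cap W(M)=\emptyset\}.
\]
\end{defn}

As $0\in\Cc$, we have $W(M)\subseteq\complement\reg_B(M)$. This is the only property of the region that we use.

\subsection{From regularity to Betti numbers}

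For $\gamma\in G$, let $J_\gamma$ be the ideal generated by the elements of degree $\gamma$ in $R_+$. It contains the variables of degree $\gamma$, and it equals $(R_\gamma)$ when $\gamma\neq0$. The three parts of the next theorem are Corollary 3.8, Theorem 4.7 and Theorem 4.9 of \cite{BC}.

\begin{thm}[Botbol--Chardin]\label{thmMain}
Let $M$ be a graded $R$-module and $j\geq0$.
\begin{enumerate}
\item One has $\Supp\tor^R_j(M,S)\subseteq\bigcup_{k\geq0}(\Supp H^k_B(M)+\EE_{j+k})$.
\item One has $\Supp\tor^R_n(M,S)\subseteq\Supp H^0_B(M)+\EE_n$ and, for $j\neq n$,
\[
\Supp\tor^R_j(M,S)\subseteq\EE_{j+1}+\complement\reg_B(M).
\]
\item For each $i$ such that $B\subseteq\sqrt{J_{\gamma_i}+\ann_R(M)}$,
\[
\Supp\tor^R_j(M,S)\subseteq\gamma_i+\EE_j+\complement\reg_B(M).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Theorem \ref{thmKoszul} for $f=X$.

For $j\geq n$, part (2) follows from (1), because $\EE_p=\emptyset$ for $p>n$. Let $j<n$. Then
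\[
\EE_{j+k}\subseteq\EE_{j+1}+\FF_{k-1}\quad\text{for all }k\geq0.
\]
For $k\geq1$, split the $j+k$ variables into groups of $j+1$ and $k-1$. For $k=0$, add and subtract the degree of a variable that is not among the $j$ given ones. Hence the right side of (1) lies in $\EE_{j+1}+W(M)$.

For (3), since $B$ is finitely generated, there are finitely many $g_1,\ldots,g_m\in R_+$ of degree $\gamma_i$ with $B\subseteq\sqrt{(g_1,\ldots,g_m)+\ann_R(M)}$. Theorem \ref{thmOneDegree} gives $\Supp\tor^R_j(M,S)\subseteq A_{\gamma_i}(M)+\EE_j$. Finally, $(k-1)\gamma_i\in\FF_{k-1}$ for all $k\geq0$, so $A_{\gamma_i}(M)\subseteq\gamma_i+W(M)$.
\end{proof}

For the standard $\ZZ$-grading and $B=R_+$, the set $\complement\reg_B(M)$ consists of the integers smaller than the usual regularity $\reg(M)$. Part (3) then says that $\tor^R_j(M,S)$ vanishes in degrees above $\reg(M)+j$.

We end by comparing the hypothesis of (3) with the one in \cite{BC}, which is written with the ideal $(R_{\gamma_i})$.

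\begin{rem}
The two hypotheses are the same unless $\gamma_i=0$. In that case $(R_0)$ is the unit ideal, and the restriction to $R_+$ cannot be dropped. Take $S$ a field, $G=\ZZ$, $M=R=S[x,y]$ with $\deg x=0$ and $\deg y=1$, and $B=(y)$. Then $\reg_B(R)=\ZZ_{\geq0}$, so the conclusion for $\gamma_i=0$ and $j=0$ would place $\tor_0^R(R,S)=S$ in negative degrees.
\end{rem}

\begin{exmp}\label{exWeights}
The proof of (3) in \cite{BC} goes through \cite[Lemma 4.8]{BC}. That lemma uses the Koszul complex on the \emph{variables} of degree $\gamma_i$, and so needs the hypothesis for the ideal they generate, which may be smaller than $J_{\gamma_i}$.

Take $S$ a field, $G=\ZZ$, $M=R=S[x,y]$ with $\deg x=1$ and $\deg y=2$, and $B=(x,y)$. The ideal $J_2=(x^2,y)$ has radical $B$, while $(y)$ does not. The only nonzero local cohomology module is $H^2_B(R)$, with support $\ZZ_{\leq-3}$. As there is just one variable of degree $2$, the bound of that lemma would be the empty set, although $\tor^R_0(R,S)\neq0$. Theorem \ref{thmOneDegree} does apply, with $g_1=x^2$ and $g_2=y$, and gives
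\[
\Supp\tor_0^R(R,S)\subseteq\ZZ_{\leq1}=2+\complement\reg_B(R).
\]
\end{exmp}

\end{document}
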